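\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Surj}{\mathrm{Surj}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cn}{\mathrm{cn}}
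\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Perfect $\E_\infty$-Coalgebras and their Spherical Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homology of an arbitrary space, with coefficients in a ring of positive
characteristic, is a formally \'etale $\E_\infty$-coalgebra. This confirms an expectation of Riedel.
More generally, let $k$ be a perfect field of characteristic $p$, and call a $k$-coalgebra perfect if
the operation $Q^0$ is bijective on its dual. We show that perfect coalgebras are formally \'etale,
and that they form a category equivalent to that of bounded below $p$-complete coalgebras over the
spherical Witt vectors $\W(k)$ with invertible Frobenius. Conversely, we prove that every pointed,
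connected, formally \'etale $k$-coalgebra is perfect. No finiteness hypotheses are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks which $\E_\infty$-coalgebras in characteristic $p$ have trivial deformation theory.
We show that a single power operation governs the answer. Its invertibility is always sufficient, and for
pointed connected coalgebras it is also necessary.

\subsection{Overview}

Fix a prime $p$. For a space $X$ and a connective $\E_\infty$-ring $R$, the diagonal of $X$ makes the
homology $R[X]$ an $\E_\infty$-coalgebra. Riedel \cite{Rie} studied when this coalgebra is determined
by its reduction modulo $p$, by means of the following notion.

\begin{definition}[Riedel]\label{fet}
A connective $R$-coalgebra $A$ is \emph{formally \'etale} if, for every connective $R$-module $M$ and
every connective $R$-coalgebra $B$, base change along the zero section $e\colon R\to R\oplus M$ induces
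an equivalence
\[ \Map_R(B,A)\longrightarrow \Map_{R\oplus M}(e^*B,e^*A).\]
\end{definition}

He showed that formally \'etale coalgebras over a perfect $\F_p$-algebra $k$ lift uniquely to the
spherical Witt vectors $\W(k)$, and that $k[X]$ is formally \'etale if $X$ is connected or compact
\cite[Theorems A--C]{Rie}. He expected the hypothesis on $X$ to be unnecessary. Our first theorem removes
it. It also allows arbitrary connective coefficients and unbounded source coalgebras, and it has an
integral form.

\begin{intro}\label{thmA}
Let $X$ be any space and $R$ a connective $\E_\infty$-ring.
\begin{enumerate}
\item If some positive integer vanishes in $\pi_0R$, then $R[X]$ is formally \'etale. If none does,
then $R[S^1]$ is not formally \'etale.
\item Put $R_0=\pi_0(R)/p$. The space of lifts of $R_0[X]$ to a bounded below $p$-complete
$R$-coalgebra is contractible, and $R[X]^\wedge_p$ is such a lift. For every $p$-complete
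$R$-coalgebra $B$, base change gives an equivalence
\[\Map_R(B,R[X]^\wedge_p)\simeq \Map_{R_0}(B\otimes_RR_0,R_0[X]).\]
\item The space of lifts of $\Z[X]$ to a bounded below $\Sph$-coalgebra is contractible, and $\Sph[X]$
is such a lift. For every $\Sph$-coalgebra $B$, base change gives an equivalence
\[\Map_{\Sph}(B,\Sph[X])\simeq\Map_{\Z}(B\otimes\Z,\Z[X]).\]
\end{enumerate}
\end{intro}

The only property of spaces which enters the proof is that the zeroth Steenrod operation is the
identity. We therefore isolate the following class of coalgebras. From now on $k$ is a perfect field of
characteristic $p$.

\begin{definition}\label{perf}
A $k$-coalgebra $A$ is \emph{perfect} if the Dyer--Lashof operation $Q^0$ is bijective on the homotopy
groups of the dual algebra $A^\vee$.
\end{definition}

\begin{intro}\label{thmB}
Every perfect $k$-coalgebra is connective and formally \'etale. If $R$ is a connective $\E_\infty$-ring
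with $\pi_0(R)/p\cong k$, then base change is an equivalence of categories
\[
\left\{\begin{array}{c}\text{bounded below $p$-complete $R$-coalgebras}\\
\text{with perfect reduction}\end{array}\right\}
\xrightarrow{\ \sim\ }\{\text{perfect $k$-coalgebras}\}.
\]
For $R=\W(k)$, the left hand side consists of the bounded below $p$-complete coalgebras whose Frobenius is
an equivalence.
\end{intro}

The Frobenius is recalled in Construction~\ref{frob}. Our third theorem is a converse. A $k$-coalgebra
is \emph{pointed} if it is equipped with a coalgebra map from $k$. It is \emph{connected} if it is
connective and the counit is an isomorphism on $\pi_0$.

\begin{intro}\label{thmC}
A pointed connected $k$-coalgebra is formally \'etale if and only if it is perfect.
\end{intro}

We do not know whether Theorem~\ref{thmC} holds for all connective coalgebras. Our proof of the
``only if'' direction uses both the base point and connectedness. In particular, we leave open whether a
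formally \'etale coalgebra $A$ can have $(\pi_0A)^\vee$ non-reduced.

Theorem~\ref{thmA} also extends the spherical version of Mandell's theorem given in \cite{Rie} to
disconnected spaces and to general coefficients.

\begin{corollary}\label{mandell}
Let $R$ be a connective $\E_\infty$-ring such that $\pi_0(R)/p$ is an algebraically closed field. Then
$X\mapsto R[X]^\wedge_p$ is a fully faithful functor from $p$-complete nilpotent spaces, not necessarily
connected, to $p$-complete $R$-coalgebras.
\end{corollary}

Let us place these results in context. That the cochains of a finite space are formally \'etale goes back
to Mandell \cite{Man} and Lurie \cite{DAG}. Riedel's argument for connected spaces rests on the
Artin--Schreier squares of Bachmann--Burklund \cite{BB}, who also studied the Frobenius on the homotopy
groups of a coalgebra. Perfect $\E_\infty$-\emph{algebras} were introduced by Burklund--Subramanian
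\cite{BS}. They prove that these are coconnective and closed under colimits, and that the bounded below
ones have unique spherical lifts. They also prove the cochain analogue of Corollary~\ref{mandell} for
finite nilpotent spaces. Definition~\ref{perf} is dual to theirs. Their results do not dualize to ours,
since linear duality is not fully faithful on coalgebras, and since $A^\vee$ is bounded below only if $A$ is
bounded above. A non-finite version of Yuan's theorem \cite{Yua} is announced in \cite{Nik} as forthcoming
work of Nikolaus and Riedel. We do not address that problem.

Our proof of Theorems~\ref{thmA} and~\ref{thmB} uses no resolution by Eilenberg--MacLane spaces. We
express the cotangent complex of a coalgebra, which is a pro-module, through the totalizations computing
its iterated free loop objects. For a perfect coalgebra, the map $\Tot_{ps}\to\Tot_s$ vanishes on negative
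homotopy groups, and this forces the cotangent complex to be infinitely connective. The idea of using
power operations to exclude negative degrees goes back, for cosimplicial spaces, to Dwyer \cite{Dwy} and
Bousfield \cite{Bou}. For Theorem~\ref{thmC} we lift to $\W(k)$ and prove a Hurewicz theorem there. The
inputs are the generalized Segal conjecture, proved by Nikolaus \cite{Nik} building on work of
Bergsaker--Rognes, and the fixed points of partition complexes \cite{ADL,AB}.

\subsection*{Outline}
Section~\ref{sec2} establishes the basic properties of perfect coalgebras and the vanishing result for
totalizations. Section~\ref{sec3} introduces the cotangent complex and derives lifting theorems from its
vanishing. Section~\ref{sec4} applies this to homology coalgebras and to perfect coalgebras.
Section~\ref{sec5} treats the spherical Frobenius and proves Theorem~\ref{thmC}.

\subsection*{Conventions}
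\begin{enumerate}
\item Categories are $\infty$-categories. Rings and algebras are $\E_\infty$, and coalgebras are counital
$\E_\infty$-coalgebras. We enlarge the universe when forming pro-categories.
\item For $R$-coalgebras $B$ and $A$, we write $\Map_R(B,A)$ for the space of coalgebra maps. Mapping
spectra are denoted $\map$.
\item A $p$-complete $R$-coalgebra is a coalgebra in the category $\Mod_R^\wedge$ of $p$-complete modules
with the completed tensor product.
\item The spherical Witt vectors $\W(k)$ form a connective $p$-complete ring with $\pi_0\W(k)=W(k)$ and
$\W(k)\otimes\F_p\simeq k$, see \cite[Example 5.2.7]{Ell}.
\item For a cosimplicial object, $\Tot_s$ is the limit over $\Delta_{\le s}$.
\end{enumerate}

\section{Perfect coalgebras}\label{sec2}

In this section we realize the transpose of $Q^0$ as a natural endomorphism of the underlying spectrum of
a $k$-coalgebra. We then use it to show that totalizations of perfect coalgebras are connective as
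pro-objects. Tensor products are over $k$, and we put
\[D(V)=(V^{\otimes p})^{hC_p},\qquad T_k(V)=(V^{\otimes p})^{tC_p}.\]
Note that $\pi_nD(\Sigma^nk)=H^{(p-1)n}(C_p;k)$.

\subsection{The transpose of $Q^0$}

\begin{lemma}\label{theta}
There is a natural transformation $\theta_V\colon D(V)\to V$ of functors $\Mod_k\to\Sp$ with the following
properties.
\begin{enumerate}
\item For $n\geq0$, the map $\theta_{\Sigma^nk}$ is bijective on $\pi_n$.
\item For every $V$, the map $\theta_V$ is zero on negative homotopy groups.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $T_k\colon\Mod_k\to\Sp$ is exact \cite[Proposition 2.2.3]{DAG}. Hence $T_k(k)$ is a
$k$-module by functoriality, and there is an assembly map $T_k(k)\otimes V\to T_k(V)$, which is an
equivalence for compact $V$. A bounded above module is a filtered colimit of compact modules with a common
upper bound. Homotopy orbits and homotopy fixed points both commute with such colimits. So the assembly map
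is an equivalence for all bounded above $V$.

A scalar $\lambda$ acts on $\pi_0T_k(k)=k$ by $\lambda^p$. As $k$ is a perfect field, we can choose a
$k$-linear map $T_k(k)\to k$ which is bijective on $\pi_0$. Define $\theta_V$ as the composite
\[D(V)\to T_k(V)\to\lim_jT_k(\tau_{\le j}V)\simeq\lim_j\big(T_k(k)\otimes\tau_{\le j}V\big)
\to\lim_j\tau_{\le j}V\simeq V.\]
Claim (1) holds because $H^i(C_p;k)\to\widehat H^i(C_p;k)$ is bijective for $i\geq0$. For (2), the maps
$V\to\Sigma^nk$ separate the elements of $\pi_nV$. By naturality we may thus assume $V=\Sigma^nk$ with
$n<0$, and then $\pi_nD(V)=0$.
\end{proof}

\begin{construction}
For a $k$-coalgebra $A$, let $\Fr_A$ be the composite
$A\xrightarrow{\Delta}D(A)\xrightarrow{\theta}A$. This is a map of spectra, natural in the coalgebra $A$.
\end{construction}

Let $a\in\pi_nA$, and let $x\colon A\to\Sigma^nk$ be an element of $\pi_{-n}A^\vee$. By the definition of
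the Dyer--Lashof operations, $D(x)\Delta(a)\in H^{(p-1)n}(C_p;k)$ is $\langle Q^0x,a\rangle$ times a fixed
generator. Naturality of $\theta$ and Lemma~\ref{theta} now give
\begin{equation}\label{transpose}
\langle Q^0x,a\rangle=c_n\langle x,\Fr_Aa\rangle^p,
\end{equation}
where $c_n\in k^\times$ depends only on $n$. For $n<0$ both sides are zero. Thus $Q^0$ and $\Fr_A$ are
transposed semilinear maps, and \emph{$A$ is perfect if and only if $\Fr_A$ is an equivalence}.

The following is the coalgebraic form of the closure properties in \cite[\S1.2]{BS}.

\begin{lemma}\label{closure}
Perfect coalgebras are connective. They are closed under colimits and finite tensor products, and they
include $k[X]$ for every space $X$.
\end{lemma}

\begin{proof}
Connectivity follows from Lemma~\ref{theta}(2). Colimits of coalgebras are computed on underlying spectra
and $\Fr$ is natural, which gives closure under colimits. The unit $k$ is perfect, and hence so is
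$k[X]=\colim_Xk$.

Let $A$ and $B$ be perfect. For $r>0$, the Adem relations \cite[Theorem III.1.1]{BMMS} express $Q^rQ^0$ as
a linear combination of the $Q^{r-i}Q^i$ with $0<i<r$. Since $Q^0$ is surjective, induction on $r$ shows
that $Q^r=0$ on $\pi_*A^\vee$ and $\pi_*B^\vee$ for all $r>0$. The Cartan formula therefore gives
$Q^0(x\times y)=Q^0x\times Q^0y$ in $\pi_*(A\otimes B)^\vee$. The classes $x\times y$ separate the elements
of $\pi_*(A\otimes B)$. By \eqref{transpose}, the map $\Fr_{A\otimes B}$ thus acts on
$\pi_iA\otimes\pi_jB$ as a unit multiple of $\Fr_A\otimes\Fr_B$. So it is bijective.
\end{proof}

\subsection{Totalizations}

\begin{proposition}\label{vanish}
Let $C^\bullet$ be a cosimplicial object in perfect $k$-coalgebras, and form its partial totalizations in
$\Mod_k$. For every $s\geq0$, the map
\[\Tot_{ps}C^\bullet\longrightarrow\Tot_sC^\bullet\]
is zero on negative homotopy groups.
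\end{proposition}

\begin{proof}
Let $u\colon C^\bullet\to E^\bullet$ be the map to the $s$-coskeleton of the underlying cosimplicial
module. Put $V=\Tot E^\bullet=\Tot_sC^\bullet$. The normalization of $E^\bullet$ vanishes above degree $s$.
By the Eilenberg--Zilber theorem, the normalization of the levelwise tensor power
$(E^\bullet)^{\otimes p}$ vanishes above degree $ps$, and the cone $V\to E^\bullet$ induces an equivalence
\[V^{\otimes p}\longrightarrow\Tot(E^\bullet)^{\otimes p}\simeq\Tot_{ps}(E^\bullet)^{\otimes p}.\]
This map is $C_p$-equivariant, so we obtain $D(V)\simeq\Tot_{ps}D(E^\bullet)$. Naturality of $\theta$ gives
a commutative diagram of spectra
\[\begin{tikzcd}[column sep=large]
\Tot_{ps}C^\bullet\ar[r,"D(u)\Delta"]\ar[d,"\Fr"']&\Tot_{ps}D(E^\bullet)\ar[d,"\theta"]&
D(V)\ar[l,"\sim"']\ar[d,"\theta_V"]\\
\Tot_{ps}C^\bullet\ar[r,"u"]&\Tot_{ps}E^\bullet&V.\ar[l,"\sim"']
\end{tikzcd}\]
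The bottom row is the map in the statement. The left vertical map is an equivalence because each $C^j$ is
perfect. The right vertical map is zero on negative homotopy groups by Lemma~\ref{theta}(2).
\end{proof}

\section{Deformations and the cotangent complex}\label{sec3}

We now attach a cotangent complex to any connective coalgebra, and show that it is infinitely connective
in the perfect case. We then prove the lifting theorems that we need. The use of pro-objects follows
\cite{BB}. The passage through square zero extensions follows \cite{Rie}, but we give the proofs because we
allow unbounded sources and more general base rings. Throughout, $R$ is a connective ring.

\subsection{The cotangent complex}

The category $\cD_R=\Pro(\Mod_R)^{\op}=\mathrm{Ind}(\Mod_R^{\op})$ is stable and presentably symmetric
monoidal. The opposite of the category of $R$-coalgebras is a full subcategory of $\CAlg(\cD_R)$. Unless we
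say otherwise, limits, shifts and truncations refer to $\Pro(\Mod_R)$.

A pro-module $E$ is \emph{$n$-connective} if its levelwise truncation $\tau_{<n}E$ is zero. It is
\emph{$\infty$-connective} if this holds for all $n$. These conditions are preserved by retracts,
extensions, cofiltered limits, base change, restriction of scalars, and tensoring with connective modules.
If $E$ is $\infty$-connective and $B$ is any $R$-module, then Postnikov completeness of $\Mod_R$ gives
\begin{equation}\label{nomaps}
\Map(B,E)\simeq\lim_n\Map(B,\tau_{\le n}E)\simeq *.
\end{equation}

\begin{definition}
The \emph{cotangent complex} $L_A$ of a connective $R$-coalgebra $A$ is the cotangent complex of $A$ as an
object of $\CAlg(\cD_R)$, in the sense of \cite[\S7.3]{HA}.
\end{definition}

Let $S^n_\bullet=\Delta^n/\partial\Delta^n$. The tensor of $A\in\CAlg(\cD_R)$ with $S^n$ is the geometric
realization of $A^{\otimes S^n_\bullet}$ in $\cD_R$. In other words, it is the pro-module
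\[A^{S^n}=\{\Tot_sA^{\otimes S^n_\bullet}\}_s.\]
The cotangent complex is the suspension spectrum of $S^0\otimes A$ in the category of algebras over and
under $A$. The formula $\Omega^\infty\Sigma^\infty=\colim\Omega^n\Sigma^n$ of
\cite[Example 6.1.1.28]{HA} therefore reads
\begin{equation}\label{cot}
L_A\simeq\lim_n\Sigma^n\cofib(A\to A^{S^n})
\end{equation}
on underlying pro-modules. The base point of $S^n$ makes the cofiber a retract of $A^{S^n}$. We see
from \eqref{cot} that $L_A$ commutes with base change, and that it is a formal limit of bounded below
modules.

\begin{theorem}\label{cotperf}
If $A$ is a perfect $k$-coalgebra, then $L_A$ is $\infty$-connective.
\end{theorem}

\begin{proof}
By Lemma~\ref{closure}, the cosimplicial coalgebra $A^{\otimes S^n_\bullet}$ is levelwise perfect. A map of
$k$-modules which vanishes on homotopy groups is null. So Proposition~\ref{vanish} shows that
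$\tau_{<0}A^{S^n}=0$. The $n$-th term of \eqref{cot} is therefore $n$-connective.
\end{proof}

\begin{definition}
Let $M$ be a connective $R$-module. A connective $R$-coalgebra $A$ is \emph{strongly \'etale along $M$} if
\[e^*\colon\Map_R(B,A)\to\Map_{R\oplus\Sigma^jM}(e^*B,e^*A)\]
is an equivalence for all $j\geq0$ and all $R$-coalgebras $B$, connective or not. It is \emph{strongly
\'etale} if this holds for every connective $M$.
\end{definition}

\begin{proposition}\label{criterion}
If $L_A\otimes_RM$ is $\infty$-connective, then $A$ is strongly \'etale along $M$.
\end{proposition}

\begin{proof}
The hypothesis is stable under suspending $M$, so we may take $j=0$. The functor
$e^*\colon\cD_R\to\cD_{R\oplus M}$ is symmetric monoidal and has a right adjoint $e_*$. Put
$B_M=e_*e^*B\in\CAlg(\cD_R)$. The projection $\pi\colon R\oplus M\to R$ makes it an algebra over $B$. For
every pro-module $Y$ we have
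\[\Map_{\cD_R}(Y,B_M)\simeq\Map_{\Pro(\Mod_R)}(B,Y\otimes_R(R\oplus M)).\]
It follows that the algebras $B_{\Sigma^iM}$ form a spectrum object of $\CAlg(\cD_R)_{/B}$. By
\cite[Theorem 7.3.4.13]{HA}, $B_M$ is the split square zero extension of $B$ by a $B$-module $N$ in $\cD_R$,
and
\[\Map_{\cD_R}(Y,N)\simeq\Map_{\Pro(\Mod_R)}(B,Y\otimes_RM).\]
Hence the fiber of $\pi^*\colon\Map_{R\oplus M}(e^*B,e^*A)\to\Map_R(B,A)$ over any point is the space of
$A$-module maps $L_A\to N$ in $\cD_R$. The bar resolution of $L_A$ identifies this space with
\[\Tot\Map_{\Pro(\Mod_R)}(B,A^{\otimes\bullet}\otimes_RL_A\otimes_RM).\]
Each term is contractible by \eqref{nomaps}. So $\pi^*$ is an equivalence, and so is its section $e^*$.
\end{proof}

\subsection{Lifting theorems}

\begin{lemma}\label{maps}
Let $R\to R_i$ be a cone of rings, and let $A$ be an $R$-coalgebra such that
$A^{\otimes n}\simeq\lim_i(A^{\otimes n}\otimes_RR_i)$ for all $n\geq0$. Then for every $R$-coalgebra $B$,
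\[\Map_R(B,A)\simeq\lim_i\Map_{R_i}(B\otimes_RR_i,A\otimes_RR_i).\]
The same holds for $p$-complete coalgebras and completed tensor products.
\end{lemma}

\begin{proof}
Coalgebras are sections of an operadic fibration. The end formula for maps between sections expresses
$\Map_R(B,A)$ as a limit of finite products of the spaces $\Map_{\Mod_R}(B,A^{\otimes n})$, compatibly
with symmetric monoidal functors. The claim holds for each of these spaces by adjunction.
\end{proof}

The lemma applies to every pullback square of rings. It also applies to the Postnikov tower of $R$ when $A$ is
connective. For the existence of lifts, recall that $R\mapsto\Mod_R^{\cn}$ preserves pullbacks along
$\pi_0$-surjections \cite[Theorem 16.2.0.2]{SAG} and limits of Postnikov towers. Hence so does the functor
sending $R$ to its category of connective coalgebras, see \cite{Rie}.

\begin{definition}
Let $q\colon R'\to R$ be a map of connective rings. A connective $R$-coalgebra $A$ \emph{lifts rigidly}
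along $q$ if it has a connective lift to $R'$ and, for every connective lift $A'$ and every
$R'$-coalgebra $B'$, the map
\[q^*\colon\Map_{R'}(B',A')\to\Map_R(q^*B',A)\]
is an equivalence. We use the same term for $p$-complete lifts and $p$-complete $B'$.
\end{definition}

In each case below, $q^*$ is conservative on the connective (or connective $p$-complete) modules, as one
sees on the lowest homotopy group. If $A$ lifts rigidly, then its space of connective lifts is therefore
contractible.

\begin{proposition}\label{sqzero}
Let $q\colon R'\to R$ be a square zero extension by a connective module $M$. If $A$ is strongly \'etale
along $M$, then it lifts rigidly along $q$.
\end{proposition}

\begin{proof}
Write $R'$ as the pullback of the zero section $e$ and a derivation $\eta\colon R\to R\oplus\Sigma M$. Both
are sections of the projection $\pi$, so both maps $R'\to R$ are homotopic to $q$. Let $A'$ be a lift of
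$A$. By Lemma~\ref{maps}, the map $q^*\colon\Map_{R'}(B',A')\to\Map_R(q^*B',A)$ is a base change of
\[e^*\colon\Map_R(q^*B',A)\to\Map_{R\oplus\Sigma M}(e^*q^*B',e^*A).\]
Hence it is an equivalence.

For existence, apply what we have just proved to the square zero extension
$\pi\colon R\oplus\Sigma M\to R$, the lift $e^*A$ and the source $\eta^*A$. We obtain a map
$\eta^*A\to e^*A$ lifting the identity of $A$. It is an equivalence because $\pi^*$ is conservative on
connective modules. It glues two copies of $A$ to a connective $R'$-coalgebra lifting $A$.
\end{proof}

\begin{proposition}\label{postnikov}
Let $A_0$ be a connective $\pi_0R$-coalgebra which is strongly \'etale along $\pi_nR$ for all $n\geq1$.
Then $A_0$ lifts rigidly along $R\to\pi_0R$.
\end{proposition}

\begin{proof}
Let $A_n$ be a connective lift of $A_0$ to $\tau_{\le n}R$. For a connective $\pi_0R$-module $M$ we have
\[\tau_{\le n}R\oplus M\simeq\tau_{\le n}R\times_{\pi_0R}(\pi_0R\oplus M).\]
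By Lemma~\ref{maps}, $A_n$ is strongly \'etale along $M$ whenever $A_0$ is. The map
$\tau_{\le n+1}R\to\tau_{\le n}R$ is a square zero extension by $\Sigma^{n+1}\pi_{n+1}R$
\cite[Corollary 7.4.1.28]{HA}. So $A_n$ lifts rigidly along it by Proposition~\ref{sqzero}. Now pass to
the limit over $n$, using Lemma~\ref{maps} for the mapping spaces.
\end{proof}

We reach the $p$-complete case by a standard descent along $\Sph\to\F_p$.

\begin{lemma}\label{descent}
Put $R^\bullet=R\otimes\F_p^{\otimes(\bullet+1)}$. Base change is a symmetric monoidal equivalence
$\Mod_R^{\wedge,\cn}\simeq\Tot\Mod_{R^\bullet}^{\cn}$.
\end{lemma}

\begin{proof}
Let $N^\bullet$ be an object of the target. The fiber of $\Tot_sN^\bullet\to\Tot_{s-1}N^\bullet$ is
$\Sigma^{-s}N^0\otimes\cofib(\Sph\to\F_p)^{\otimes s}$, which is connective. So all $\Tot_sN^\bullet$ are
connective, and $\Tot N^\bullet$ is connective and $p$-complete. Thus $\Tot$ is right adjoint to base
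change. The spectrum $\F_p$ has finite type, so tensoring with it commutes with limits of towers of
connective spectra. Hence
\[\F_p\otimes\Tot N^\bullet\simeq\Tot N^{\bullet+1}\simeq N^0,\]
and the counit is an equivalence. Base change is conservative, so the unit is an equivalence as well.
\end{proof}

\begin{theorem}\label{lift}
Put $R_0=\pi_0(R)/p$. Every strongly \'etale $R_0$-coalgebra lifts rigidly to a $p$-complete
$R$-coalgebra.
\end{theorem}

\begin{proof}
The cosimplicial ring $\pi_0R^\bullet$ is constant with value $R_0$. By Proposition~\ref{postnikov}, the
given coalgebra $A_0$ lifts rigidly to each $R^n$. By Lemma~\ref{descent}, its space of connective
$p$-complete lifts to $R$ is a totalization of contractible spaces. Let $A$ be such a lift.
Lemmas~\ref{maps} and~\ref{descent} give
\[\Map_R(B,A)\simeq\Tot\Map_{R^\bullet}(B\otimes_RR^\bullet,A\otimes_RR^\bullet).\]
Every term on the right maps by an equivalence to $\Map_{R_0}(B\otimes_RR_0,A_0)$.
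\end{proof}

\begin{remark}\label{weak}
The proofs in this subsection apply unchanged if all source coalgebras $B$ and $B'$ are required to be
connective. Thus a formally \'etale $R_0$-coalgebra has a connective $p$-complete lift to $R$, and maps into
it from connective coalgebras lift uniquely. For $R=\W(k)$ this is \cite[Theorem B]{Rie}.
\end{remark}

\section{Homology coalgebras and Witt vectors}\label{sec4}

We now deduce Theorems~\ref{thmA} and~\ref{thmB}. The last sentence of Theorem~\ref{thmB} is postponed to
Proposition~\ref{compare}.

\begin{lemma}\label{torsion}
Let $X$ be a space and $M$ a connective $R$-module. Suppose that each $\pi_iM$ is killed by some positive
integer. Then $R[X]$ is strongly \'etale along $M$.
\end{lemma}

\begin{proof}
Put $L=L_{\Sph[X]}$. By base change and Proposition~\ref{criterion}, it suffices to show that
$L\otimes M$ is $\infty$-connective. Let $U$ be an $\F_\ell$-vector space for some prime $\ell$. Then
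$L\otimes U\simeq L_{\F_\ell[X]}\otimes_{\F_\ell}U$ is $\infty$-connective by Lemma~\ref{closure} and
Theorem~\ref{cotperf}. Each $\tau_{\le j}M$ is a finite extension of shifts of such vector spaces, so
$L\otimes\tau_{\le j}M$ is $\infty$-connective. Finally, $L$ is a formal limit of bounded below spectra.
Hence $L\otimes M\to\lim_j(L\otimes\tau_{\le j}M)$ becomes an equivalence after every truncation
$\tau_{\le n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The first assertion of (1) follows from Lemma~\ref{torsion}. For the second, put $M=\pi_0R\otimes\Q\neq0$.
The coalgebra $R[S^1]$ is dualizable. So the fiber of
\[\Map_{R\oplus M}(R\oplus M,e^*R[S^1])\to\Map_R(R,R[S^1])\]
over the base point is the space of augmented $\Q$-algebra maps $\Q^{S^1}\to\Q\oplus M$. The algebra
$\Q^{S^1}$ is free on a class of degree $-1$. This space is therefore $\Omega^\infty\Sigma M$, which is not
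contractible.

In (2) and (3), every bounded below lift is connective, as one sees on its lowest homotopy group. Part (2)
now follows from Lemma~\ref{torsion} and Theorem~\ref{lift}. Part (3) follows from Lemma~\ref{torsion} and
Proposition~\ref{postnikov}, since $\pi_n\Sph$ is finite for $n\geq1$.
\end{proof}

\begin{remark}
The uniqueness statements fail for unbounded lifts. Let $X$ be pointed, and glue $\Sph[X]$ to the trivial
square zero coalgebra $\Sph\oplus K(1)$ along the base point. Since $\Z\otimes K(1)=0$, the result is a
second lift of $\Z[X]$. The statement about mapping spaces shows that $\Sph[X]$ is terminal among all lifts.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmB}, except for its last sentence]
A perfect coalgebra is connective by Lemma~\ref{closure}. It is strongly \'etale by Theorem~\ref{cotperf}
and Proposition~\ref{criterion}, and hence formally \'etale. Its bounded below $p$-complete lifts are
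connective. Theorem~\ref{lift} now says that the functor in question is essentially surjective and fully
faithful.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mandell}]
Put $k=\pi_0(R)/p$. The functor $X\mapsto k[X]$ is fully faithful on $p$-complete nilpotent spaces,
connected or not, by \cite[Theorem 1.2]{BB}. Apply Theorem~\ref{thmA}(2).
\end{proof}

\section{Formally \'etale coalgebras are perfect}\label{sec5}

A formally \'etale coalgebra lifts to $\W=\W(k)$, where its Frobenius becomes a map of coalgebras. In this
section we show that, in the pointed connected case, the lowest homotopy group of the cofiber of the
Frobenius would produce a nontrivial derivation. Modules, sums, tensor products and norms are implicitly
$p$-completed. Tensor powers of $\W$-modules are taken over $\W$.

\subsection{The spherical Frobenius}

For a spectrum $Y$ with an action of a finite group $H$, the \emph{proper Tate construction} $Y^{\tau H}$ is
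the geometric fixed point spectrum $\Phi^H$ of the associated Borel-complete genuine $H$-spectrum. For
$H=C_p$ it is $Y^{tC_p}$. We use the generalized Segal conjecture in the following form.

\begin{theorem}[{Nikolaus \cite[Theorems 1.1 and 1.2, Proposition 2.1]{Nik}}]\label{segal}
Let $H$ be a finite $p$-group and $U$ a bounded below spectrum. Then the $p$-completed norm $N_e^HU$ is
Borel-complete.
\end{theorem}

We need a version relative to $\W$. For $k=\F_p$ it is a restatement of Theorem~\ref{segal}.

\begin{lemma}\label{wsegal}
Let $H$ be a nontrivial finite $p$-group and $V$ a bounded below $p$-complete $\W$-module. Then the
composite
\[V\simeq\Phi^HN_e^HV\to(V^{\otimes_{\Sph}H})^{\tau H}\to(V^{\otimes H})^{\tau H}\]
is a $p$-adic equivalence. It is natural in $V$, and equivariant for the action of $\mathrm{Aut}(H)$ which
is trivial on $V$.
\end{lemma}

\begin{proof}
Naturality and equivariance are inherited from the diagonal equivalence $V\simeq\Phi^HN_e^HV$. Write
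$N=N_e^H$. As a spectrum, $\W$ is a sum $\bigoplus_I\Sph$ indexed by an $\F_p$-basis of $k$. For a bounded
below spectrum $U$, the constant functions $H\to I$ exhibit $\bigoplus_INU$ as a retract of
$N(\bigoplus_IU)$. So $\bigoplus_INU$ is Borel-complete by Theorem~\ref{segal}.

In particular the inflation of $\W$, which we again denote by $\W$, is Borel-complete. The multiplication
therefore refines to a map $N\W\to\W$ of commutative algebras in genuine $H$-spectra. On $\Phi^H$ it induces
a ring endomorphism of $\W$. This sends $x\in\pi_0\W$ to the mark at $H$ of the norm of $x$. Marks at $H$
and at the trivial group are congruent modulo $p$, so the endomorphism reduces to $x\mapsto x^{|H|}$ on $k$.
Hence it is an automorphism. Put
\[Y_H(V)=NV\otimes_{N\W}\W.\]
Its underlying spectrum with $H$-action is $V^{\otimes H}$, and $V\to\Phi^HY_H(V)$ is a $p$-adic
equivalence. It remains to show that $Y_H(V)$ is Borel-complete.

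We argue by induction on $|H|$, following \cite[\S\S3--4]{Nik}. The restriction of $Y_H(V)$ to a proper
subgroup $K$ is $Y_K(V^{\otimes[H:K]})$, which is Borel-complete. So it suffices to prove the vanishing of
$\Psi(V)=F(\widetilde E\mathcal P,Y_H(V))^H$, where $\mathcal P$ is the family of proper subgroups.

For a cofiber sequence $V'\to V\to V''$, the tensor cube filters $Y_H(V)$ by $Y_H(V')$, $Y_H(V'')$ and
terms induced from proper subgroups. Hence $\Psi$ is exact. The connectivity of
$Y_H(V)\to Y_H(\tau_{\le j}V)$ tends to infinity, as we can check on geometric fixed points. Hence
$\Psi(V)\simeq\lim_j\Psi(\tau_{\le j}V)$. Finally, $\Psi(V)$ is $p$-complete and
$\Psi(V)/p\simeq\Psi(V/p)$. These three facts reduce us to the case that $V$ is a $k$-vector space. Then
$V\simeq\W\otimes_{\Sph}U$ for an $\F_p$-vector space $U$, and $Y_H(V)\simeq\bigoplus_INU$ is
Borel-complete.
\end{proof}

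\begin{construction}\label{frob}
Put $T(V)=(V^{\otimes p})^{tC_p}$. For bounded below $V$, this is $p$-complete, and Lemma~\ref{wsegal} gives
a natural equivalence $V\simeq T(V)$. It is lax symmetric monoidal because the Tate diagonal is
\cite[Proposition III.3.1]{NS}. The \emph{Frobenius} of a bounded below $p$-complete $\W$-coalgebra
$\widetilde A$ is the map of spectra
\[\varphi\colon\widetilde A\xrightarrow{\Delta}(\widetilde A^{\otimes p})^{hC_p}\to T(\widetilde A)
\simeq\widetilde A.\]
For $k=\F_p$ this is the coalgebraic Frobenius of \cite{Nik}.

The map $\varphi$ refines to a semilinear map of coalgebras. To see this, view $\widetilde A$ as the
symmetric monoidal functor $S\mapsto\widetilde A^{\otimes S}$ on the opposite of the category of finite
sets. The diagonal $\widetilde A\to\widetilde A^{\otimes p}$ is a $C_p$-equivariant map of coalgebras. So
the Frobenius maps of the $\widetilde A^{\otimes S}$ form a transformation of lax symmetric monoidal
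functors to spectra. At $S=\emptyset$ it is a ring map $\alpha\colon\W\to\W$. This is an automorphism, since
$\W\to\W^{tC_p}$ is an equivalence by the proof of Lemma~\ref{wsegal}. We obtain a natural map of
$\W$-coalgebras $\widetilde A\to\alpha_*\widetilde A$ with underlying map of spectra $\varphi$.
\end{construction}

The next proposition completes the proof of Theorem~\ref{thmB}.

\begin{proposition}\label{compare}
Let $\widetilde A$ be a bounded below $p$-complete $\W$-coalgebra. Then $\varphi$ is an equivalence if and
only if $A=\widetilde A\otimes_{\W}k$ is perfect.
\end{proposition}

\begin{proof}
Regard $x\in\pi_{-n}A^\vee$ as a $\W$-linear map $\widetilde A\to\Sigma^nk$. Up to a unit, $Q^0x$ is the
composite
\[\widetilde A\to T(\widetilde A)\xrightarrow{T(x)}T(\Sigma^nk)\to T_k(\Sigma^nk)\simeq
\Sigma^{pn}k^{tC_p}\to\Sigma^nk,\]
where the last map is the projection to the summand in degree $n$. By naturality of the Tate diagonal, this
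equals $\gamma\circ x\circ\varphi$, where $\gamma$ is the composite
\[\Sigma^nk\to T(\Sigma^nk)\to T_k(\Sigma^nk)\to\Sigma^nk.\]
The first two maps come from natural transformations of exact functors, and for $n=0$ their composite is
$\lambda\mapsto\lambda^p$ on $\pi_0$. Hence $\gamma$ is a unit multiple of $\lambda\mapsto\lambda^p$ on
$\pi_n$. So $Q^0$ is, up to units, the semilinear transpose of the map induced by $\varphi$ on
$H_*(\widetilde A;\F_p)=\pi_*A$. Mod $p$ homology detects equivalences of bounded below $p$-complete
spectra, and the claim follows.
\end{proof}

\subsection{Primitives}

Let $\Surj$ be the category of nonempty finite sets and surjections. Let $\delta\colon\Surj^{\op}\to\Sp$ be
the functor with value $\Sph$ on one-point sets and value zero elsewhere. For a functor
$F\colon\Surj^{\op}\to\Sp$, put $P(F)=\map(\delta,F)$. Let $P_m(F)$ be the same mapping spectrum after
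restricting to sets with at most $m$ elements. Then $P(F)\simeq\lim_mP_m(F)$ and $P_1(F)=F(1)$.

Let $\Pi_m$ be the realization of the poset of proper nontrivial partitions of $\{1,\dots,m\}$. The latching
object of $\delta$ at $m\geq2$ is a colimit over the non-discrete partitions, and so it is the suspension
spectrum of the unreduced suspension $\Pi_m^\diamond$. Writing $K_m=\Sigma\Pi_m^\diamond$, we get
\begin{equation}\label{layer}
\fib\big(P_m(F)\to P_{m-1}(F)\big)\simeq\map(K_m,F(m))^{h\Sigma_m}.
\end{equation}
The space $K_m$ is a finite $\Sigma_m$-complex with the homotopy type of a wedge of $(m-1)$-spheres.

For a pointed coalgebra $A$, let $\bar A$ be the cofiber of the base point. The comultiplication defines a
functor $F_A(I)=\bar A^{\otimes I}$ on $\Surj^{\op}$. The first step in the following proof is the dual of
Kuhn's description of topological Andr\'e--Quillen homology \cite{Kuh}.

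\begin{lemma}\label{prim}
Let $\widetilde A$ be a pointed connective $p$-complete $\W$-coalgebra whose reduction $A$ is formally
\'etale. Then $P(F_{\widetilde A})=0$.
\end{lemma}

\begin{proof}
Let $K$ be a finite pointed set. The functor $I\mapsto K^{\wedge I}$ on $\Surj^{\op}$ is the wedge of the
functors corepresented by the nonempty subsets $J\subseteq K\smallsetminus *$. Hence the reduced part
$\bigoplus_J\bar A^{\otimes J}$ of the pointed cotensor $A^{\otimes(K\smallsetminus *)}$ is naturally
$\map(\Sigma^\infty K^{\wedge\bullet},F_A)$. Now let $\ell_A$ be the stabilization of $A$ as an augmented
algebra in $\cD_k$. It is given by the pointed analogue of \eqref{cot}. So the limit of the pro-module
$\ell_A$ is
\[\lim_n\Sigma^n\map\big(\Sigma^\infty(S^n)^{\wedge\bullet},F_A\big)\simeq
\map\Big(\colim_n\Sigma^{-n}\Sigma^\infty(S^n)^{\wedge\bullet},F_A\Big)\simeq P(F_A).\]
Apply the proof of Proposition~\ref{criterion} with $B=k$ and $M=\Sigma^jk$. It identifies the fiber of
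$\pi^*$ over the base point with $\Omega^\infty\Sigma^jP(F_A)$. This is contractible for all $j\geq0$, so
$P(F_A)=0$.

By Lemma~\ref{descent} we have
$F_{\widetilde A}\simeq\Tot(F_{\widetilde A}\otimes_{\Sph}\F_p^{\otimes(\bullet+1)})$, and the zeroth term
is $F_A$. Each $\F_p^{\otimes(n+1)}$ is a connective $\F_p$-module of finite type, and $F_A$ has connective
values. So every term of the totalization is a product of shifts of $F_A$. As $P$ preserves limits, the
claim follows.
\end{proof}

To estimate the layers \eqref{layer}, we use the following computation.

\begin{theorem}[{Arone--Dwyer--Lesh \cite{ADL}, Arone--Brantner \cite[Corollary 6.8]{AB}}]\label{fixed}
Let $H\subseteq\Sigma_m$ be a nontrivial $p$-subgroup with Weyl group $W_H$. Then $\Pi_m^H$ is contractible
unless $H\cong\F_p^r$ acts freely. In that case write $m=dp^r$. The reduced homology of $\Pi_m^H$ is
concentrated in degree $r+d-3$. As a $W_H$-module, it is induced from $\GL_r(\F_p)\times\Sigma_d$, from the
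tensor product of the Steinberg module $\mathrm{St}_r$ with a $\Sigma_d$-module.
\end{theorem}

\begin{proposition}\label{estimate}
Let $V\to V'$ be a map of $1$-connective $p$-complete $\W$-modules with $n$-connective cofiber. Put
$G(m)=\cofib(V^{\otimes m}\to V'^{\otimes m})$. For $m\geq2$, the spectrum $Y_m=\map(K_m,G(m))$ is
$n$-connective and $Y_m^{h\Sigma_m}$ is $(n-1)$-connective.
\end{proposition}

\begin{proof}
Changing one tensor factor at a time shows that $G(m)$ is $(n+m-1)$-connective. This gives the first claim.

By isotropy separation, $Y_m^{h\Sigma_m}$ has a finite filtration with quotients $(Y_m^{\tau H})_{hW_H}$,
one for each conjugacy class of subgroups $H\subseteq\Sigma_m$. It suffices to show that their
$p$-completions are $(n-1)$-connective. For trivial $H$ this follows from the first claim. If $H$ is not a
$p$-group, then $Y_m$ is a retract of a spectrum induced from a Sylow $p$-subgroup of $H$, and so
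$Y_m^{\tau H}=0$.

Let $H$ be a nontrivial $p$-group. Since $K_m$ is a finite $\Sigma_m$-complex, we have
\[Y_m^{\tau H}\simeq\map(K_m^H,G(m)^{\tau H}).\]
By Theorem~\ref{fixed} we may assume that $H\cong\F_p^r$ acts freely with $d$ orbits. Then
$V^{\otimes m}\simeq(V^{\otimes d})^{\otimes H}$, and similarly for $V'$. Lemma~\ref{wsegal} gives a
$p$-adic equivalence $G(m)^{\tau H}\simeq G(d)$, under which $\GL_r(\F_p)$ acts trivially. The reduced
homology of $K_m^H$ lies in degree $r+d-1$. So $Y_m^{\tau H}$ is $p$-adically $(n-r)$-connective, which
settles the case $r=1$.

For $r\geq2$, the $\GL_r(\F_p)$-module $\mathrm{St}_r\otimes\F_p$ is projective, irreducible and
nontrivial, and so is its dual. Hence $H_*(\GL_r(\F_p);\mathrm{St}_r^\vee\otimes\F_p)=0$. By Shapiro's
lemma and the homotopy orbit spectral sequence, $(Y_m^{\tau H})_{hW_H}$ has trivial mod $p$ homology. It is
$p$-adically bounded below, so it is $p$-adically zero.
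\end{proof}

\subsection{The Hurewicz argument}

\begin{proposition}\label{hurewicz}
Let $f\colon C\to C'$ be a map of pointed $p$-complete $\W$-coalgebras with $\bar C$ and $\bar C'$
$1$-connective. Suppose that $P(F_C)=P(F_{C'})=0$ and that $Z=\cofib(f)$ is $n$-connective. Then the
endomorphism $\varphi_Z$ of $Z$ induced by the Frobenius maps is surjective on $\pi_nZ$.
\end{proposition}

\begin{proof}
Let $G=\cofib(F_C\to F_{C'})$. Then $G(1)=Z$ and $P(G)=0$. By \eqref{layer} and
Proposition~\ref{estimate}, the layers of the tower $P_m(G)$ are $(n-1)$-connective. So its transition
maps are surjective on $\pi_{n-1}$. As the limit of the tower vanishes, we conclude that
\begin{equation}\label{zero}
\pi_{n-1}P_p(G)=0.
\end{equation}

Consider the functor $(BC_p)^\triangleleft\to\Surj^{\op}$ which sends the cone point to a one-point set and
the other object to a free $C_p$-orbit. Restriction along it gives a map
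\[P_p(G)\to\fib\big(G(1)\to G(p)^{hC_p}\big)\to\fib\big(G(1)\to G(p)^{tC_p}\big)\simeq\fib(\varphi_Z).\]
Here we identify $G(p)^{tC_p}$ with $Z$ by Lemma~\ref{wsegal}. Write $Y=\map(K_p,G(p))$. On the top layer
$Y^{h\Sigma_p}$ of $P_p(G)$, our map is the composite
\[Y^{h\Sigma_p}\to Y^{hC_p}\to Y^{tC_p}\to\Sigma^{-1}G(p)^{tC_p}\simeq\Sigma^{-1}Z\to\fib(\varphi_Z).\]
The third arrow is induced by the inclusion $S^1=K_p^{C_p}\subseteq K_p$. It is an equivalence, because the
quotient is a finite free pointed $C_p$-complex.

We claim that this composite is surjective on $\pi_{n-1}$. This holds for the last arrow because
$\pi_{n-1}Z=0$. It holds for $Y^{hC_p}\to Y^{tC_p}$ because $Y_{hC_p}$ is $n$-connective. Now take
$y\in\pi_{n-1}Y^{hC_p}$ with image $\bar y\in\pi_{n-1}Y^{tC_p}$. By the double coset formula, the transfer
of $y$ to $Y^{h\Sigma_p}$ maps to $\sum_{g\in\F_p^\times}g\bar y$. The remaining double cosets contribute
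transfers from the trivial group, which die in the Tate construction. By Lemma~\ref{wsegal}, the group
$\F_p^\times=\mathrm{Aut}(C_p)$ acts trivially on $Y^{tC_p}\simeq\Sigma^{-1}Z$. So the sum is
$(p-1)\bar y$. As $p-1$ is invertible, the claim follows.

The composite factors through $P_p(G)$. By \eqref{zero} we obtain $\pi_{n-1}\fib(\varphi_Z)=0$, and this
group is the cokernel of $\varphi_Z$ on $\pi_nZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Perfect coalgebras are formally \'etale by Theorem~\ref{thmB}. Conversely, let $A$ be pointed, connected and
formally \'etale. By Remark~\ref{weak}, it lifts to a pointed connective $p$-complete $\W$-coalgebra
$\widetilde A$. The reduced part of $\widetilde A$ is $1$-connective, because its reduction $\bar A$ is.
Construction~\ref{frob} provides a map of pointed coalgebras
\[f\colon\widetilde A\to\alpha_*\widetilde A.\]
Both coalgebras have the same underlying spectrum and the same Frobenius $\varphi$, and the underlying map
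of $f$ is again $\varphi$. By Lemma~\ref{prim} we have $P(F_{\widetilde A})=0$. The same holds for
$\alpha_*\widetilde A$, since the two functors to spectra are equivalent.

The cofiber $Z$ of $f$ is $1$-connective. Suppose that it is $n$-connective. There is an exact sequence
\[0\to\operatorname{coker}(\varphi\,|\,\pi_n\widetilde A)\to\pi_nZ\to
\ker(\varphi\,|\,\pi_{n-1}\widetilde A)\to0\]
compatible with the Frobenius, which acts by zero on the outer terms. Hence $\varphi_Z^2=0$ on $\pi_nZ$. By
Proposition~\ref{hurewicz}, $\varphi_Z$ is also surjective on $\pi_nZ$. So $\pi_nZ=0$, and by induction
$Z=0$. Thus $\varphi$ is an equivalence, and $A$ is perfect by Proposition~\ref{compare}.
\end{proof}

\end{document}
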